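\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Leak}{\mathit{Leak}}
\newcommand{\Br}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Rational identifiable reparametrizations]{Rational identifiable
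reparametrizations of linear compartment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unidentifiable ODE model can often be rewritten in terms of identifiable
functions of its parameters. Meshkat and Sullivant characterized the linear
compartment models for which a scaling achieves this, assuming a strongly
connected graph, a single input and output in the same compartment, and a leak
in every compartment. They showed that the scaling can then be chosen rational.
We extend their theorem to arbitrary inputs, outputs and leaks, without strong
connectivity, and from scalings to the linear changes of the hidden variables
that preserve the graph. This includes a conjecture of Bortner and Meshkat.
We also show that rationality fails for unrestricted changes of variables: some
model in the class of Meshkat and Sullivant has no identifiable
reparametrization, linear or not, whose parameters are independent rational
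functions of the original ones.
\par
\noindent \emph{Keywords:} Identifiability, Compartment models,
Reparametrization, Rationality
\end{abstract}

\maketitle

\section{Introduction}

A parameter of an ODE model is structurally \emph{identifiable} when exact
measurements of the inputs and outputs determine it up to finitely many
choices. Many models in pharmacokinetics and systems biology have
unidentifiable parameters. A standard remedy is to change variables so that only
identifiable quantities appear in the equations. The result is most useful when
the new parameters are independent of one another and are given by rational
formulas in the old ones. We call this a \emph{rational identifiable
reparametrization}.

General methods do not guarantee such a result. The procedures of Evans and
Chappell \cite{EC} and of Ovchinnikov et al.\ \cite{OPPS} may return parameters
that are not rational functions. Meshkat, Ovchinnikov and Scanlon \cite{MOS}
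show that every linear model can be rewritten with globally identifiable
coefficients, but these coefficients can be algebraically dependent. Meshkat and
Sullivant \cite[Question 1.1]{MS} asked which linear models have a rational
identifiable reparametrization. They studied what we will call \emph{standard
models}: the graph is strongly connected, every compartment leaks, and the only
input and output are in compartment $1$. Their main theorem says that a standard
model with $m$ edges has an identifiable scaling reparametrization if and only if
it has a monomial one, and if and only if its coefficient map $c$ has an image of
dimension $m+1$.

Baaijens and Draisma \cite{BD} turned this dimension condition into a rank
condition, and remarked that a graph can have linear symmetries other than
scalings. The effect of removing leaks is studied in \cite{MSE,BM}. Bortner and
Meshkat \cite{BM} extended the dimension count to certain models with several
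inputs or outputs, and left the corresponding statement about scaling
reparametrizations as a conjecture \cite[Section 10]{BM}. These results lead to
the following question.

\begin{ques}
For which models and which changes of variables can an identifiable
reparametrization be replaced by a rational one? Is this always possible?
\end{ques}

Call a compartment a \emph{terminal} if it has an input or an output, and
\emph{hidden} otherwise. We assume throughout that each compartment has a
directed path, possibly of length zero, to a terminal. Nothing is lost, since the
other compartments cannot affect the outputs and the edges entering them act as
leaks. A reparametrization \emph{of type $R$} keeps the terminal variables and
replaces each hidden variable $x_i$ by
\[
X_i=g_{ii}x_i+\sum_{j:\,(i,j)\in R}g_{ij}x_j .
\]
The set of pairs $R$ is \emph{admissible} if these substitutions form a group and
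create no new edges or leaks. This is a simple condition on the graph
(Definition \ref{def:adm}). The empty set is admissible and gives the scalings.

\begin{thm}\label{thm:main}
Consider a linear compartment model with $m$ edges and any inputs, outputs and
leaks. Let $\nu$ be the maximum number of vertex-disjoint directed paths, possibly
of length zero, from terminals to compartments with a leak. Let $R$ be
admissible. Then $\dim\im c\le m+\nu-|R|$, and the following are equivalent:
\begin{enumerate}
\item There is an identifiable reparametrization of type $R$.
\item There is a rational identifiable reparametrization of type $R$, which for
$R=\emptyset$ is a scaling by monomials.
\item $\dim\im c=m+\nu-|R|$.
\end{enumerate}
\end{thm}

For a standard model $\nu=1$, so $R=\emptyset$ gives the theorem of \cite{MS}.
The conjecture of Bortner and Meshkat follows in Corollary \ref{cor:BM}.
Nonempty sets $R$ give rational reparametrizations of models that no scaling can
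make identifiable.

One would like to drop the restriction on the change of variables altogether,
and conclude that every linear compartment model has a rational identifiable
reparametrization. Our second theorem disproves this, even for standard models.

\begin{thm}\label{thm:none}
\leavevmode
\begin{enumerate}
\item There is a standard model with no rational identifiable reparametrization
of any kind.
\item There is a standard model that has an identifiable scaling
reparametrization by monomials, but no rational reparametrization whose
parameters are globally identifiable.
\end{enumerate}
\end{thm}

The graphs in Theorem \ref{thm:none} are very large, and we have not tried to
minimize them. Also, as in \cite{MS}, condition (3) of Theorem \ref{thm:main} is
tested by computing the rank of a Jacobian matrix. We do not give a combinatorial
formula for $\dim\im c$.

Section \ref{sec:ident} contains the definitions. Section \ref{sec:leaks} shows
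how the number $\nu$ measures the effect of the leaks, and Section
\ref{sec:rational} proves Theorem \ref{thm:main}. In Section \ref{sec:paths} we
build standard models whose identifiable functions are prescribed. Section
\ref{sec:none} combines this construction with a theorem of Saltman to prove
Theorem \ref{thm:none}.

\section{Identifiability and Changes of Variables}\label{sec:ident}

A \emph{linear compartment model} consists of a directed graph $G$ on
$\{1,\dots,n\}$ with $m$ edges, and sets of vertices $\In$, $\Out$ and $\Leak$.
There is a parameter $a_{ij}$ for each edge $j\to i$ and a parameter $a_{0j}$ for
each $j\in\Leak$. We write $\rr(a)$ for the field of rational functions in these
parameters. Set $a_{ij}=0$ for all other $i\ne j$, put
$a_{jj}=-a_{0j}-\sum_{i\ne 0,j}a_{ij}$, and let $A=(a_{ij})_{1\le i,j\le n}$. The
equations of the model are
\[
\dot x=Ax+\sum_{i\in\In}u_ie_i,\qquad y_j=x_j\quad(j\in\Out).
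\]
The set of terminals is $T=\In\cup\Out$.

The \emph{input-output equations} are the differential equations in $u$ and $y$
obtained by eliminating $x$. Let $K$ be their field of definition, that is, the
smallest field between $\rr$ and $\rr(a)$ over which they can be generated
\cite{MOS,OPPS}. It is generated by the coefficients of the normalized
input-output equations. These coefficients form the \emph{coefficient map} $c$,
and $\dim\im c$ is the transcendence degree of $K$ over $\rr$. For a standard
model, $c$ is the \emph{double characteristic polynomial map}. It lists the
coefficients of the coprime polynomials $\det(sI-A)$ and $\det(sI-A_1)$, where
$A_1$ is $A$ without its first row and column
\cite[Theorem 2.2 and Proposition 3.5]{MS}.

An element of an extension field of $\rr(a)$ is \emph{identifiable} if it is
algebraic over $K$, and \emph{globally identifiable} if it lies in $K$.

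\begin{defn}\label{def:rational}
A \emph{rational reparametrization} consists of algebraically independent
functions $\theta_1,\dots,\theta_e\in\rr(a)$ and a system $\dot X=F(X,u)$,
$y=\Psi(X)$ with the same input-output equations as the model, where $F$ and
$\Psi$ are rational with coefficients in $\rr(\theta)$. It is \emph{identifiable}
if every $\theta_i$ is identifiable.
\end{defn}

State variables can be eliminated over any field containing the coefficients of
the system. Hence every rational reparametrization satisfies
\begin{equation}\label{eq:contain}
K\subseteq\rr(\theta).
\end{equation}

Let $N^-[i]$ be the set consisting of $i$ and its in-neighbors, and $N^+[i]$ the
set consisting of $i$ and its out-neighbors.

\begin{defn}\label{def:adm}
Let $R$ be a set of ordered pairs of distinct hidden vertices which becomes a
transitive relation when the pairs $(i,i)$ are added. We call $R$
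\emph{admissible} if each $(i,j)\in R$ satisfies
\[
N^-[j]\subseteq N^-[i],\qquad N^+[i]\subseteq N^+[j],\qquad
i\in\Leak\implies j\in\Leak .
\]
\end{defn}

These three conditions are transitive, so the set of all pairs satisfying them is
the largest admissible set.

Let $\cala_R$ be the span of the matrix units $E_{ii}$ with $i$ hidden and
$E_{ij}$ with $(i,j)\in R$. It is closed under multiplication. The invertible
matrices in $I+\cala_R$ form an irreducible algebraic group $H_R$ with
\[
\dim H_R=n-|T|+|R| .
\]
In an element of $H_R$, the rows and columns indexed by $T$ are those of $I$.

\begin{defn}
A \emph{reparametrization of type $R$} is a substitution $X=gx$, where $g\in H_R$
has entries in some extension field of $\rr(a)$, for instance a field of algebraic
or meromorphic functions. It replaces $A$ by $gAg^{-1}$ and does not alter the
inputs or outputs. It is \emph{identifiable} if all entries of $gAg^{-1}$ are
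identifiable. It is a \emph{rational identifiable reparametrization of type $R$}
if $g$ has entries in $\rr(a)$ and the new system satisfies Definition
\ref{def:rational} with identifiable $\theta_i$.
\end{defn}

\begin{ex}\label{ex:main}
The standard model with matrix
\[
A=\begin{pmatrix}
a_{11}&a_{12}&0&0\\
a_{21}&a_{22}&a_{23}&0\\
0&0&a_{33}&a_{34}\\
0&a_{42}&a_{43}&a_{44}
\end{pmatrix}
\]
has $m=6$ and $\dim\im c=6$, so no scaling makes it identifiable
\cite[Example 6.3]{MS}. Here $N^-[3]=N^+[4]=\{3,4\}$ and
$N^-[4]=N^+[3]=\{2,3,4\}$. Thus $R=\{(4,3)\}$ is admissible, and
$m+\nu-|R|=6$.
\end{ex}

Let $\Theta_G$ be the $(m+n)$-dimensional space of matrices $M$ with $M_{ij}=0$
unless $i=j$ or $j\to i$ is an edge. The parameter space of the model is the
subspace $\Theta\subseteq\Theta_G$ in which the columns outside $\Leak$ sum to
zero.

\begin{lemma}\label{lem:stable}
If $R$ is admissible, then conjugation by $H_R$ preserves $\Theta_G$, and right
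multiplication by $H_R$ preserves the space of row vectors supported on $\Leak$.
\end{lemma}

\begin{proof}
The conditions on $(i,j)$ in Definition \ref{def:adm} say, in order, that
$E_{ij}\Theta_G\subseteq\Theta_G$, that $\Theta_GE_{ij}\subseteq\Theta_G$, and
that $E_{ij}$ preserves the row vectors supported on $\Leak$. The same statements
hold for $E_{ii}$, and hence for every element of $I+\cala_R$.
\end{proof}

\section{Leaks and Disjoint Paths}\label{sec:leaks}

If some compartments have no leak, scalings need not preserve $\Theta$. We
therefore work on the Zariski closure $\calv\subseteq\Theta_G$ of the set of all
conjugates of matrices in $\Theta$ by the scaling group $H_\emptyset$. This is an
irreducible variety defined over $\rr$. For $M\in\Theta_G$, let $M^\circ$ be the
matrix obtained by replacing $M_{tt}$ with $0$ for each $t\in T$. These matrices
form a space $\Theta^\circ$ of dimension $m+n-|T|$.

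\begin{prop}\label{prop:leaks}
The variety $\calv$ is preserved by $H_R$ for every admissible $R$. There is a set
$T_1\subseteq T$ with $|T_1|=\nu$ such that
\[
M\mapsto\bigl(M^\circ,(M_{tt})_{t\in T_1}\bigr)
\]
is a birational map from $\calv$ to $\Theta^\circ\times\mathbb A^\nu$.
\end{prop}

\begin{proof}
Let $\calz$ be the set of pairs $(M,d)$, where $M\in\Theta_G$ and $d$ is a row
vector with nonzero entries, such that
\begin{equation}\label{eq:Z}
d_t=1\quad(t\in T),\qquad (dM)_j=0\quad(j\notin\Leak).
\end{equation}
With $D=\diag(d)$, these conditions say that $D\in H_\emptyset$ and
$DMD^{-1}\in\Theta$. So $\calz\cong\Theta\times H_\emptyset$ is irreducible of
dimension $m+|\Leak|+n-|T|$, and it projects onto a dense subset of $\calv$. If
$(M,d)\in\calz$ and $h\in H_R$, then $(hMh^{-1},dh^{-1})$ satisfies \eqref{eq:Z}
by Lemma \ref{lem:stable}. For $h$ in a dense open set the entries of $dh^{-1}$
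are nonzero. Hence $H_R$ preserves $\calv$.

Put $S=T\setminus\Leak$ and $L=\Leak\setminus T$, and let $N$ be the set of hidden
vertices without a leak. The submatrix $M_{NN}$ is generically invertible on
$\calz$. Indeed, $A_{NN}$ is invertible for positive rates, because every vertex
of $N$ has a path leaving $N$. The equations \eqref{eq:Z} with $j\in N$ give
\[
d_N=-(d_TM_{TN}+d_LM_{LN})M_{NN}^{-1}.
\]
Those with $j\in S$ then give
\begin{equation}\label{eq:schur}
(M_{tt})_{t\in S}=b-d_LQ,\qquad Q=M_{LS}-M_{LN}M_{NN}^{-1}M_{NS},
\end{equation}
where $b$ and $Q$ are rational functions of $M^\circ$. Thus the function field of
$\calz$ is generated by the coordinates of $M^\circ$, the $M_{tt}$ with
$t\in T\cap\Leak$, and the entries of $d_L$. There are $\dim\calz$ of these
generators, so they are algebraically independent.

It remains to find the rank of $Q$. We use the classical relation between generic
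ranks and disjoint paths, as in \cite{vdW}. The $r\times r$ minor of $Q$ with rows
$L_0$ and columns $S_0$ is nonzero exactly when the minor of $M$ with rows
$L_0\cup N$ and columns $S_0\cup N$ is nonzero. The nonzero entries of this
submatrix of $M$ are independent, so no terms of its determinant cancel. A
nonzero term consists of $r$ disjoint paths from $S_0$ to $L_0$ with interior
vertices in $N$, together with cycles covering the rest of $N$. The diagonal
entries always provide such cycles. So the rank of $Q$ is the maximum number of
disjoint paths from $S$ to $L$ with interior vertices in $N$.

Any path from $T$ to $\Leak$ can be shortened so that it meets $T$ only in its
first vertex and $\Leak$ only in its last. It follows that
$\operatorname{rank}Q=\nu-|T\cap\Leak|$. Let $T_1$ consist of $T\cap\Leak$ and the
indices of a column basis of $Q$. By \eqref{eq:schur}, the $M_{tt}$ with
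$t\in T_1$ are algebraically independent over $\rr(M^\circ)$, and the other
$M_{tt}$ are affine functions of them over $\rr(M^\circ)$.
\end{proof}

\section{Rational Reparametrizations of Admissible Type}\label{sec:rational}

In this section we prove Theorem \ref{thm:main}. The main step is a normal form
that depends on as few parameters as possible. We normalize one row vector at a
time and pass to its stabilizer. The idea comes from Belitskii's algorithm
\cite{Ser} and from the slice method of invariant theory \cite[Section 3]{CTS}.

\begin{lemma}\label{lem:normal}
Let $k$ be an infinite field, let $\cala\subseteq k^{n\times n}$ be a subspace
closed under multiplication, and let $H$ be the algebraic group of invertible
matrices in $I+\cala$. Let $\Sigma$ be an affine space of matrices, defined over
$k$ and preserved by conjugation by $H$. Let $M$ be a generic point of $\Sigma$
over $k$. Suppose that $U\subseteq k^n$ is a space of row vectors with $U\cala=0$,
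and that the vectors $wM^i$ with $w\in U$, $i\ge0$ span $k(M)^n$. Then there is
$g\in H$ with entries in $k(M)$ such that the field $k(gMg^{-1})$ is generated over
$k$ by at most $\dim\Sigma-\dim H$ elements.
\end{lemma}

\begin{proof}
We use induction on $n-\dim U$, for all fields $k$ at once, and we extend scalars
without changing notation. If $U=k^n$, then $\cala=0$ and we take $g=I$.

Otherwise choose $w\in U$ such that $v=wM$ is not in the span of $U$. The affine
space $V=w\Sigma$ is preserved by right multiplication by $H$, since $wh=w$ for
$h\in H$. Therefore $V$ contains $v+v\cala$. Choose
$\alpha_1,\dots,\alpha_r\in\cala$ such that the $v\alpha_i$ form a basis of
$v\cala$ over $k(v)$. Choose a set $J$ of $r$ coordinates onto which $v\cala$
projects isomorphically.

For each $\gamma\in k(v)^J$ there is a unique matrix $h=I+\sum t_i\alpha_i$, with
$t_i\in k(v)$, such that $(vh)_J=\gamma$. Its determinant is a polynomial in
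$\gamma$, and equals $1$ at $\gamma=v_J$. Since $k$ is infinite, we can fix
$\gamma\in k^J$ for which $h$ is invertible. Put
\[
\sigma=vh,\qquad M'=h^{-1}Mh,\qquad k'=k(\sigma).
\]
The vector $\sigma$ lies in the affine subspace of $V$ on which the coordinates in
$J$ equal $\gamma$. This subspace is defined over $k$ and has dimension
$\dim V-r$. So $k'$ is generated over $k$ by at most $\dim V-r$ elements.

Over $k'$ define
\[
\Sigma'=\{Y\in\Sigma:wY=\sigma\},\quad
\cala'=\{\alpha\in\cala:\sigma\alpha=0\},\quad
U'=U+k'\sigma .
\]
Then $\dim\Sigma'=\dim\Sigma-\dim V$. Since $h\cala=\cala$, we have
$\sigma\cala=v\cala$, so $\dim\cala'=\dim H-r$. The space $\cala'$ is closed under
multiplication, $U'\cala'=0$, and the corresponding group $H'$ preserves
$\Sigma'$. Over $k(v)$, the matrix $M$ is a generic point of
$\{Y\in\Sigma:wY=v\}$, and conjugation by $h$ maps this space isomorphically onto
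$\Sigma'$. So $M'$ is a generic point of $\Sigma'$ over $k(v)$, and hence over
$k'$. As $h$ fixes $U$ pointwise, the spanning hypothesis holds for $M'$, and
$\dim U'=\dim U+1$.

By induction there is $g'\in H'$ with entries in $k'(M')\subseteq k(M)$ such that,
for $B=g'M'g'^{-1}$, the field $k'(B)$ is generated over $k'$ by at most
\[
(\dim\Sigma-\dim V)-(\dim H-r)
\]
elements. Since $\sigma=wB$, we have $k(B)=k'(B)$. Adding the two counts shows
that $g=g'h^{-1}$ has the required property.
\end{proof}

Choose for each hidden vertex $j$ an edge $j\to p(j)$ that begins a shortest path
from $j$ to $T$. These edges form a forest rooted at the terminals. We call $j$ a
child of $p(j)$.

\begin{lemma}\label{lem:observe}
For generic $M\in\Theta^\circ$, the rows of $I,M,M^2,\dots$ indexed by $T$ span
the space of all row vectors.
\end{lemma}

\begin{proof}
The condition is open. If it fails, the common kernel of these rows contains an
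eigenvector of $M$ vanishing on $T$. Take $M$ with entries $1$ on the forest
edges, $0$ on the other edges, and distinct diagonal entries at the hidden
vertices. Suppose that $Mx=\lambda x$ with $x\ne0$ and $x_T=0$. Then
\[
(\lambda-M_{ii})x_i=\sum_{p(j)=i}x_j\qquad\text{for all }i .
\]
Let $j$ be a vertex of the support of $x$ nearest to $T$. Then $x_{p(j)}=0$, so
$p(j)$ has a second child $j'$ in the support. Descending from $j$ and from $j'$,
we find two distinct vertices of the support with no child in the support. Both
have diagonal entry $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $H=H_R$. Conjugation by $H$ fixes $E_{tt}$ and the coordinate $M_{tt}$ for
$t\in T$. So it preserves $\Theta^\circ$ and commutes with $M\mapsto M^\circ$.
Apply Lemma \ref{lem:normal} to $\Sigma=\Theta^\circ$, with $U$ spanned by the
unit vectors of $T$. This is allowed by Lemma \ref{lem:observe}. We obtain a
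rational map $g$ from $\Theta^\circ$ to $H$ such that $\rr(gM^\circ g^{-1})$ is
generated by a list $\eta$ of at most
\[
\dim\Theta^\circ-\dim H=m-|R|
\]
functions. When $R=\emptyset$ we use instead the diagonal matrix $g$ in which
$g_{jj}$ is the product of the entries along the forest path from $j$ to $T$,
following \cite{MS}. It turns the entries on the $n-|T|$ forest edges into $1$, and
$\eta$ consists of the remaining $m$ coordinates of $gM^\circ g^{-1}$.

Write $gM^\circ g^{-1}=\beta(\eta)$ with $\beta$ rational. Then
$\rr(M^\circ)=\rr(\eta,g)$. Comparing transcendence degrees, we see that $\eta$
consists of exactly $m-|R|$ independent functions, and that
$(\eta,h)\mapsto h^{-1}\beta(\eta)h$ is a birational map from
$\mathbb A^{m-|R|}\times H$ to $\Theta^\circ$. Let $\theta$ consist of $\eta$ and
the $M_{tt}$ with $t\in T_1$. By Proposition \ref{prop:leaks}, the pair
$(\theta,g)$ is a birational map
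\[
\calv\dashrightarrow\mathbb A^{m+\nu-|R|}\times H .
\]
It turns conjugation by $h$ into $(\theta,g)\mapsto(\theta,gh^{-1})$. Thus
$\rr(\theta)$ is the field of $H$-invariant rational functions on $\calv$. In
particular it contains the entries of $gMg^{-1}$.

The domains of definition of $g$ and of any invariant function are $H$-stable open
sets. So is the set where a given invariant function is nonzero. Every nonempty
$H$-stable open subset of $\calv$ meets $\Theta$, because the conjugates of
$\Theta$ are dense. Therefore $g(A)$ and $\theta(A)$ are defined, and the
functions $\theta(A)\in\rr(a)$ are algebraically independent. So $X=g(A)x$ is a
rational reparametrization with $m+\nu-|R|$ parameters. By \eqref{eq:contain} we
have $\dim\im c\le m+\nu-|R|$, with equality exactly when the functions
$\theta(A)$ are identifiable. This proves the inequality and $(3)\implies(2)$.

The implication $(2)\implies(1)$ is immediate. For $(1)\implies(3)$, suppose that
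$B=hAh^{-1}$ has identifiable entries, where $h\in H$ has entries in any extension
field. Then $B$ is a point of $\calv$ at which $\theta$ is defined, and
$\theta(A)=\theta(B)\in\rr(B)$. So the functions $\theta(A)$ are identifiable.
\end{proof}

\begin{rmk}
The last paragraph also shows that if some reparametrization of type $R$ has
globally identifiable coefficients, then so does the rational one that we
constructed.
\end{rmk}

The next statement includes the conjecture in \cite[Section 10]{BM}. The monomial
of a path or cycle is the product of its rates, and the $a_{ii}$ count as cycles.

\begin{cor}\label{cor:BM}
Suppose that every compartment leaks, that $\In$ and $\Out$ are nonempty, and that
$G$ becomes strongly connected when an edge is added from each output to each
input. Then there is an identifiable scaling reparametrization if and only if the
monomials of all directed cycles and of all paths from inputs to outputs are
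identifiable, and if and only if $\dim\im c=m+|\In\cup\Out|$.
\end{cor}

\begin{proof}
Here $\nu=|T|$, so the first and last conditions agree by Theorem \ref{thm:main}.
Scalings do not change the monomials in question, so the first condition implies
the second.

Conversely, consider an edge entry of $gAg^{-1}$ for the monomial scaling $g$. It
is a Laurent monomial invariant under scalings, so its exponent vector is an
integer flow conserved at the hidden vertices. The added edges connect $T$, so this
flow extends to an integer circulation on the enlarged graph. By strong
connectivity, the circulation is an integer combination of directed cycles
\cite[proof of Theorem 3.7]{MS}. Deleting the added edges from such a cycle leaves
a cycle of $G$ or a union of paths from inputs to outputs. Hence the second
condition makes all entries of $gAg^{-1}$ identifiable.
\end{proof}

\begin{ex}
For the model of Example \ref{ex:main}, take $X_2=a_{12}x_2$,
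$X_3=a_{12}a_{23}x_3$ and $X_4=a_{12}a_{23}(a_{33}x_3+a_{34}x_4)$. The new matrix
is
\[
\begin{pmatrix}
a_{11}&1&0&0\\
a_{12}a_{21}&a_{22}&1&0\\
0&0&0&1\\
0&a_{23}a_{34}a_{42}&a_{34}a_{43}-a_{33}a_{44}&a_{33}+a_{44}
\end{pmatrix}.
\]
Its six nonconstant entries are independent and identifiable, since they generate
a field containing $K$ and $\dim\im c=6$.
\end{ex}

\begin{ex}
Let $G$ be the cycle $1\to2\to3\to4\to1$ with $\In=\{1\}$, $\Out=\{2\}$ and
$\Leak=\{3,4\}$. There are two terminals and two leaks, but $\nu=1$. The transfer
function is
\[
\frac{a_{21}(s-a_{33})(s-a_{44})}{\prod_i(s-a_{ii})-a_{21}a_{32}a_{43}a_{14}},
\qquad a_{11}=-a_{21}.
\]
So $a_{21},a_{22},a_{33},a_{44}$ and $a_{32}a_{43}a_{14}$ are identifiable, and
$\dim\im c=5=m+\nu$. The scaling $X_3=a_{14}a_{43}x_3$, $X_4=a_{14}x_4$ rewrites
the model in these five parameters.
\end{ex}

\section{Path Sums and the Double Characteristic Polynomial Map}\label{sec:paths}

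By \eqref{eq:contain}, a rational identifiable reparametrization gives a purely
transcendental field between $K$ and the algebraic closure of $K$ in $\rr(a)$. To
rule this out we need a model for which both $K$ and its position in $\rr(a)$ are
known. The following proposition provides one.

\begin{prop}\label{prop:realize}
Let $f$ be a finite list of rational functions in $\qq(x)=\qq(x_1,\dots,x_p)$.
There is a standard model on some number $n$ of vertices, and an identification
\[
\qq(a)=\qq(x,t,\mu,z),\qquad\text{under which}\qquad
\qq(c)=\qq\bigl(f(x),t,e(\mu)\bigr).
\]
Here $x,t,\mu,z$ are independent indeterminates, $z$ has $n-1$ members, $\mu$ is
divided into blocks, and $e(\mu)$ lists the elementary symmetric functions of each
block.
\end{prop}

The proof consists of several steps of the following kind.

\begin{defn}
A list $f'$ in $\qq(x')$ is a \emph{stabilization} of a list $f$ in $\qq(x)$ if
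there are new indeterminates $t$ and an isomorphism $\qq(x')\cong\qq(x,t)$ that
carries $\qq(f')$ onto $\qq(f,t)$.
\end{defn}

A stabilization of a stabilization of $f$ is again a stabilization of $f$.

Let $D$ be an acyclic directed graph whose edge weights are independent
indeterminates. The \emph{path sum} $P(i,j)$ is the sum, over the directed paths
from $i$ to $j$, of the product of the weights along the path. In particular
$P(i,i)=1$. A \emph{list on $D$} is a list of functions in the field generated by
all the weights.

We first remove products. The identity that we use is a variant of the degree
reduction of Bass, Connell and Wright \cite{BCW}.

\begin{lemma}\label{lem:products}
Every list has a stabilization that is a list of integer linear combinations of
path sums on an acyclic graph.
\end{lemma}

\begin{proof}
Write $f_i=p_i/q$ with $p_i,q\in\mathbb Z[x]$. For a new variable $x_0$, the list
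consisting of $x_0q$ and the $x_0p_i$ is a stabilization, with $t=x_0q$. Place the
variables on disjoint edges. Each member of the list is now an integer combination
of nonempty products of path sums.

Suppose the largest number of factors in a product is $k\ge2$. Write one such
product as $\varphi Q$, where $\varphi=P(i,j)$ and the first factor of $Q$ is
$\psi=P(i',j')$. Add new vertices $w_1,w_2,w_3$ and edges with new weights
\[
j\xleftarrow{\ u_1\ }w_1\xrightarrow{\ u_2\ }w_2
\xleftarrow{\ u_3\ }w_3\xrightarrow{\ u_4\ }i' .
\]
Add edges of weights $v_0$ and $v_2$ from $j$ and $w_2$ to two new sinks, and
edges of weights $v_1$ and $v_3$ from two new sources to $w_1$ and $w_3$. The graph
is still acyclic, and there are no new paths between old vertices.

Put $u_0=\varphi$. For $0\le l\le 3$, each of $u_{l+1}$, $v_l$, $v_lu_l$ and
$v_lu_{l+1}$ is a path sum. So is $u_4\psi=P(w_3,j')$. With $t_l=u_{l+1}-u_l$ and
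$t_l'=v_l-Q$, we have
\[
\varphi Q=\Bigl(u_4Q-\sum_{l=0}^3(v_lu_{l+1}-v_lu_l)\Bigr)+\sum_{l=0}^3t_lt_l' .
\]
Replace $\varphi Q$ by the expression in large parentheses, and append the $t_l$
and $t_l'$ to the list. Over the old weights, these eight functions generate the
same field as the eight new weights. So the new list is a stabilization. All new
products have fewer than $k$ factors, so the process terminates.
\end{proof}

Next we remove linear combinations.

\begin{lemma}\label{lem:sums}
Every list has a stabilization that is a list of path sums on an acyclic graph.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:products}, we may assume that each member is a sum of terms
$\pm\varphi$, with $\varphi$ a path sum and repetitions allowed. For each term
$-\varphi$, add an isolated edge of weight $z$, append $\varphi+z$ to the list, and
replace the term by $z$. For each original term $+\varphi$, add isolated edges of
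weights $z,z'$, append $\varphi+z$ and $z+z'$, and replace the term by $z'$. This
is a stabilization. Call the resulting graph $D$. The $l$th member now has the form
\[
f_l=\sum_{o\in O_l}P(i_o,j_o),
\]
where the vertices $i_o$ with $o\in O_l$ lie in distinct connected components of
$D$. We take the index sets $O_l$ to be disjoint.

Add a vertex $\rho$, a vertex $i^+$ for each vertex $i$ of $D$, a vertex $s_o$ for
each $o$, and vertices $p_l,p_l'$ for each $l$. Add the edges
\begin{equation}\label{eq:tree}
i\to i^+,\qquad \rho\to i^+,\qquad s_o\to i_o,\qquad
\rho\to p_l,\qquad p_l\to p_l' ,
\end{equation}
and give them weight $1$ for now. For $o\in O_l$ add edges with new weights
\[
s_o\xrightarrow{\ z_o\ }\rho,\qquad
i_o\xrightarrow{\ z_o'\ }p_l,\qquad
i_o^+\xrightarrow{\ z_o''\ }p_l' .
\]
The graph is acyclic, and there is no path in either direction between $\rho$ and
$D$. Using the condition on components, we find for $o\in O_l$ that
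\begin{align*}
P(s_o,j_o^+)&=P(i_o,j_o)+z_o, & P(s_o,p_l)&=z_o+z_o',\\
P(i_o,p_l')&=z_o'+z_o'', & P(\rho,p_l')&=1+\sum_{o\in O_l}z_o'' .
\end{align*}
Call the first three functions $t_o,t_o',t_o''$. Over the weights of $D$ they
generate the same field as $z_o,z_o',z_o''$, and
\[
P(\rho,p_l')=1-f_l+\sum_{o\in O_l}(t_o-t_o'+t_o'').
\]
So these four families of path sums form a stabilization.

Finally, give the edges \eqref{eq:tree} new indeterminate weights $\kappa$, and
append these weights to the list. Each is a path sum, because each edge in
\eqref{eq:tree} is the only path between its ends. Ignoring directions, these edges
form a spanning tree. So there are Laurent monomials $\pi(v)$ in $\kappa$ such that
multiplying the weight of every edge $v\to v'$ by $\pi(v)/\pi(v')$ makes the tree
weights equal to $1$. The other rescaled weights, together with $\kappa$, are
independent generators of the field of weights. The rescaling multiplies each path
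sum by a Laurent monomial in $\kappa$. Hence this step is a stabilization with
$t=\kappa$.
\end{proof}

Consider a list of path sums on an acyclic graph with $r$ vertices. Let $W_{ji}$ be
the weight of $i\to j$, or $0$ if there is no such edge. The list consists of the
entries of $P=(I-W)^{-1}$ in some set $\Omega$ of positions. As $P_{ii}=1$, we may
assume that $\Omega$ contains the diagonal. Define $2r\times2r$ matrices
\[
C_1=\begin{pmatrix}\Lambda&Z\\0&I\end{pmatrix},\qquad
C_2=\begin{pmatrix}U_1&0\\U_2&\Lambda'\end{pmatrix},\qquad
Y=\begin{pmatrix}I-W&I\\I&N\end{pmatrix}.
\]
Here $\Lambda$ and $\Lambda'$ are diagonal, $Z$ vanishes on the diagonal, and $N$
vanishes on $\Omega$. All other entries of $\Lambda,\Lambda',Z,N,U_1,U_2$ are new
indeterminates.

\begin{lemma}\label{lem:matrix}
The entries of $C_2YC_1^{-1}$ form a stabilization of the entries of $P$ in
$\Omega$.
\end{lemma}

\begin{proof}
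Block multiplication shows that $C_2YC_1^{-1}$ equals
\[
\begin{pmatrix}I&0\\(U_2+\Lambda'P)U_1^{-1}&I\end{pmatrix}
\begin{pmatrix}U_1(I-W)\Lambda^{-1}&0\\0&\Lambda'(N-P)\end{pmatrix}
\begin{pmatrix}I&\Lambda P-Z\\0&I\end{pmatrix}.
\]
Block Gaussian elimination recovers the three factors rationally from their
product. The diagonal of $\Lambda'(N-P)$ is that of $-\Lambda'$. Let $t$ consist of
the entries of
\[
\Lambda P-Z,\qquad U_1(I-W)\Lambda^{-1},\qquad (U_2+\Lambda'P)U_1^{-1},
\]
the diagonal entries of $\Lambda'$, and the entries of $N-P$ outside $\Omega$. The
entries of the product then generate the same field as $t$ and the entries of $P$
in $\Omega$. From $W$ and $t$ we recover $\Lambda$, which is the diagonal part of
$\Lambda P-Z$, and then $Z,U_1,\Lambda',U_2,N$. Since $t$ has as many members as
there are new indeterminates, it is algebraically independent over $\qq(W)$.
\end{proof}

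It remains to read this matrix from a single output. We do so by returning the
signals to compartment $1$ through chains of very different lengths, which delay
them by different amounts.

For a rational function $\phi(s)$, let $\qq\langle\phi\rangle$ be the field
generated by its coefficients in lowest terms, with monic denominator. It contains
all coefficients of the expansion of $\phi$ at infinity. If $\phi(\infty)=0$ and
the denominator has degree at most $\delta$, then $\qq\langle\phi\rangle$ is
generated by the coefficients of $s^{-1},\dots,s^{-2\delta}$. This follows from
Kronecker's theorem: when the degree is exactly $\delta$, the denominator is the
solution of an invertible $\delta\times\delta$ Hankel system in those coefficients.

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Apply Lemmas \ref{lem:sums} and \ref{lem:matrix} to $f$. Put $\ell=4r$ and
\[
A_0=\begin{pmatrix}F_1&F_2\\Y&F_3\end{pmatrix},\qquad
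C=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix},
\]
where the $F_i$ are $2r\times2r$ matrices of new indeterminates. Let $b$ be a
column of $\ell$ new indeterminates. Define $n_1=1$ and $n_{j+1}=2(\ell+n_j)$. The
graph $G$ has the following parts:
\begin{itemize}
\item a \emph{core} of $\ell$ vertices, with edges given by the nonzero
off-diagonal entries of $A_0$;
\item the input-output vertex, with an edge to every core vertex;
\item for $j=1,\dots,\ell$, a directed chain of $n_j$ vertices, whose first vertex
receives an edge from the $i$th core vertex whenever $C_{ji}\ne0$, and whose last
vertex has an edge to the input-output vertex.
\end{itemize}
Both the core and $G$ are strongly connected.

Take the edges along the chains, the edges leaving the chains, and the edges that
correspond to entries equal to $1$ in $C_1$ and $Y$. Ignoring directions, they form
a spanning tree. Indeed, for $1\le i\le r$, the entries equal to $1$ attach the core
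vertices $r+i$, $2r+i$, $i$, $3r+i$, in that order, as a path to the first vertex
of chain $r+i$. Let $z$ list the $n-1$ rates on this tree. Scaling the hidden
variables by Laurent monomials in $z$ makes these rates equal to $1$ and does not
change $c$. The other coordinates of the rescaled matrix, together with $z$, are
independent generators of $\qq(a)$. We may therefore identify them with $a_{11}$,
the indeterminates in $A_0,b,C$, and the diagonal entries $\mu_{ji}$ along the
chains.

Put $q_j=\prod_{i=1}^{n_j}(s-\mu_{ji})$, $A'=CA_0C^{-1}$ and $b'=Cb$. The Schur
complement formula gives
\[
\frac{\det(sI-A)}{\det(sI-A_1)}=s-a_{11}-\sum_{j=1}^\ell\frac{\phi_j}{q_j},
\qquad \phi=C(sI-A_0)^{-1}b=(sI-A')^{-1}b' .
\]
We claim that
\begin{equation}\label{eq:field}
\qq(c)=\qq\bigl(a_{11},A',b',e(\mu)\bigr).
\end{equation}
The two determinants are monic and coprime, so the left side is contained in the
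right side.

For the other inclusion, note first that $a_{11}\in\qq(c)$. The denominator of
$\phi_j/q_j$ has degree at most $\ell+n_j$. For $i>j$, the function $\phi_i/q_i$
vanishes at infinity to order greater than $n_{j+1}=2(\ell+n_j)$. So
$\phi_j/q_j$ and $\sum_{i\ge j}\phi_i/q_i$ have the same first $2(\ell+n_j)$
coefficients at infinity. Induction on $j$ now gives
$\qq\langle\phi_j/q_j\rangle\subseteq\qq(c)$ for all $j$.

Since the core is strongly connected, $\chi=\det(sI-A_0)$ is irreducible over
$\qq(a)$ \cite[proof of Proposition 3.5]{MS}. Each $\phi_j$ is nonzero because
$b_j'\ne0$, and it does not involve $\mu$. So the denominator of $\phi_j/q_j$ in
lowest terms is $\chi q_j$. The greatest common divisor of the first two
denominators is $\chi$. Thus $\chi$, the $q_j$ and the $\phi_j$ all have
coefficients in $\qq(c)$. Expanding $\phi$ at infinity shows that the vectors
$A'^ib'$ have entries in $\qq(c)$. They span the whole space, because $\chi$ is
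irreducible and $b'\ne0$. Hence $A'$ has entries in $\qq(c)$, and \eqref{eq:field}
follows.

The blocks of $A'$ are $C_2YC_1^{-1}$ and
\[
C_1F_1C_1^{-1},\qquad C_1F_2C_2^{-1},\qquad C_2F_3C_2^{-1}.
\]
The last three blocks and $b'$ are obtained from $F_1,F_2,F_3,b$ by an invertible
linear substitution over $\qq(C)$. So the list $a_{11},A',b'$ is a stabilization of
the entries of $C_2YC_1^{-1}$, and hence of $f$. With \eqref{eq:field}, this proves
the proposition.
\end{proof}

\section{Models without Rational Reparametrizations}\label{sec:none}

The obstruction that we use is the unramified Brauer group $\Br(E)$ of a finitely
generated field $E$ over $\cc$. An inclusion $E\subseteq E'$ induces a map
$\Br(E)\to\Br(E')$, compatibly with composition. This map is an isomorphism if $E'$
is purely transcendental over $E$, and $\Br(\cc)=0$; see \cite[Section 5]{CTS}.

Saltman \cite{Sal} proved that there is a finite group $\Gamma$ for which the fixed
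field
\[
E=\cc(v)^\Gamma
\]
has $\Br(E)\ne0$. Here $\Gamma$ permutes the indeterminates
$v=(v_\gamma)_{\gamma\in\Gamma}$ by left multiplication. We fix this group and this
field.

\begin{lemma}\label{lem:sandwich}
Let $E'$ be a finitely generated purely transcendental extension of $E$. No field
$L$ with $E\subseteq L\subseteq E'$ is purely transcendental over $\cc$.
\end{lemma}

\begin{proof}
The isomorphism $\Br(E)\to\Br(E')$ factors through $\Br(L)$, so $\Br(L)\ne0$.
\end{proof}

Identifiable parameters need only be algebraic over $K$, and $E$ does have a purely
transcendental finite extension, namely $\cc(v)$. For part (1) of Theorem
\ref{thm:none} we therefore embed $E$ in a rational function field in a different
way. The argument is that of the no-name lemma \cite[Section 3]{CTS}.

\begin{lemma}\label{lem:closed}
There is a finite list $f^0$ in a rational function field $\overline\qq(x)$ such
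that $\cc(f^0)$ is isomorphic to $E$ and is algebraically closed in $\cc(x)$.
\end{lemma}

\begin{proof}
Every finite group is a Galois group over $\overline\qq(\tau)$, by the Riemann
existence theorem \cite[Chapter 6]{Serre}. Let $F/\overline\qq(\tau)$ be Galois with
group $\Gamma$, and let $\Gamma$ act on $F(v)$ through both $F$ and $v$. The action
on $\bigoplus_\gamma Fv_\gamma$ is semilinear, so by Galois descent this space has
a basis $\xi$ of invariant vectors. With $x=(\tau,\xi)$ we get
$F(v)^\Gamma=\overline\qq(x)$. Let $f^0$ be a list of generators of
$\qq(v)^\Gamma$, written in terms of $x$.

Extend the constants from $\overline\qq$ to $\cc$, and let $F_\cc$ be the field
obtained from $F$. Then $F_\cc(v)^\Gamma=\cc(x)$ and $\cc(f^0)=E$. Since $\cc$ is
algebraically closed and $v$ is independent over $F_\cc$, the field $\cc(v)$ is
algebraically closed in $F_\cc(v)$. An element of $\cc(x)$ that is algebraic over
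$E$ therefore lies in $\cc(v)$. It is also invariant, so it lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
(1) The coefficients of $f^0$ lie in a number field $k\subset\cc$. We pass to $\qq$
by restriction of scalars. Let $\omega_1,\dots,\omega_e$ be a basis of $k$ over
$\qq$, take copies $x^{(1)},\dots,x^{(e)}$ of the variables $x$, and write
\[
f^0\Bigl(\sum_i\omega_ix^{(i)}\Bigr)=\sum_i\omega_if^{(i)},
\]
where the $f^{(i)}$ are lists in $\qq(x^{(1)},\dots,x^{(e)})$. Let $f$ be their
union. As $\sigma$ runs over the embeddings of $k$ in $\cc$, the tuples
$x^\sigma=\sum_i\sigma(\omega_i)x^{(i)}$ form a new system of linear coordinates.
The field $\cc(f)$ is generated by the lists $(\sigma f^0)(x^\sigma)$. Write $x$
for the tuple belonging to the given embedding, and $x'$ for all the others. With
$E=\cc(f^0(x))$ we have
\[
E\subseteq\cc(f)\subseteq E(x').
\]

Apply Proposition \ref{prop:realize} to $f$. The resulting standard model has
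\[
E\subseteq\cc(c)\subseteq E'=E(x',t,\mu,z)\subseteq\cc(x,x',t,\mu,z)=\cc(a).
\]
By Lemma \ref{lem:closed}, $E$ is algebraically closed in $\cc(x)$. Adjoining
independent indeterminates preserves this property, so $E'$ is algebraically closed
in $\cc(a)$.

Suppose that the model had a rational identifiable reparametrization with parameters
$\theta$. Then $\cc(\theta)$ is purely transcendental over $\cc$. It contains
$\cc(c)$ by \eqref{eq:contain}, and it is algebraic over $\cc(c)$. Hence
$E\subseteq\cc(\theta)\subseteq E'$, contradicting Lemma \ref{lem:sandwich}.

(2) Apply Proposition \ref{prop:realize} with $x=v$ and with $f$ a list of
generators of $\qq(v)^\Gamma$. Then $\qq(v,t,\mu)$ is algebraic over $\qq(c)$, so
\[
\dim\im c=(m+n)-(n-1)=m+1 .
\]
By Theorem \ref{thm:main}, the model has an identifiable scaling reparametrization
by monomials. If a rational reparametrization had globally identifiable parameters
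$\theta$, then \eqref{eq:contain} would give $K=\rr(\theta)$. The field
$\cc(c)=E(t,e(\mu))$ would then be purely transcendental over $\cc$, again
contradicting Lemma \ref{lem:sandwich}.
\end{proof}

\begin{rmk}
Part (1) shows that admissibility cannot be dropped from the implication
$(1)\implies(2)$ of Theorem \ref{thm:main}. In a standard model, let $R$ consist of
all pairs of distinct hidden vertices, and let $w$ be the first row of $A$ without
its first entry. The matrix $O$ with rows $w,wA_1,\dots,wA_1^{n-2}$ is invertible by
Lemma \ref{lem:observe}. Conjugation by $\diag(1,O)$ turns $A_1$ into a companion
matrix and $w$ into a unit vector. Up to sign, the first column then consists of
coefficients of the expansion of $\det(sI-A)/\det(sI-A_1)$ at infinity. So every
standard model has an identifiable reparametrization of this type, as in
\cite{MOS}. For the model of part (1), its coefficients cannot be expressed
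rationally through independent identifiable rational parameters.
\end{rmk}

\end{document}
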